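\documentclass[12pt]{article}
\usepackage{times,amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Continuity of the Lyapunov spectrum for linear stochastic delay differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that every Lyapunov exponent of an autonomous linear stochastic delay equation in $\R^d$ depends continuously on the coefficients and the delays, and is the limit of the corresponding exponent of the Euler--Maruyama scheme. The equation may be singular, and no irreducibility or non-degeneracy is assumed. We also show that a solution either decays at most exponentially or vanishes after a time depending only on $d$, and that the top exponent is always finite. Continuity follows from a theorem on products of independent random operators on a Hilbert space, which covers parabolic stochastic PDEs as well. Its proof combines a dimension-free estimate for small values of Wiener functionals with an induction on time scales.
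\end{abstract}

\section{Introduction}

Let $W_1,\dots,W_p$ be independent Brownian motions, put $W_0(t):=t$, and let $L=(L_0,\dots,L_p)$ be bounded linear maps from $\rC:=\rC([-1,0],\R^d)$ to $\R^d$. Equivalently, each $L_i$ is integration against a finite matrix-valued measure on $[-1,0]$. We consider the equation
\begin{equation}\label{sde}
\dd X(t)=\sum_{i=0}^p L_iX_t\,\dd W_i(t),\qquad X_0=\eta,
\end{equation}
where $X_t(s):=X(t+s)$ for $s\in[-1,0]$. We denote the solution by $X^\eta$ and regard $\rC$ as a subspace of the Hilbert space $\rM_2:=\R^d\times\rL_2([-1,0],\R^d)$ via $\eta\mapsto(\eta(0),\eta)$. A \emph{$k$-frame} in a Hilbert space is a $k$-tuple $x=(x_1,\dots,x_k)$ of vectors, and
$$
[x]:=\|x_1\wedge\dots\wedge x_k\|=\det\big(\langle x_i,x_j\rangle\big)^{1/2}
$$
is its volume. The empty frame has volume one. Linear maps, including $\eta\mapsto X^\eta_t$, act on frames componentwise.

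Scheutzow \cite{Sch} proved that all non-zero solutions of the scalar equation $\dd X(t)=X(t-1)\,\dd W(t)$ have the same finite exponential growth rate, and suggested an extension to multidimensional equations. This equation is \emph{singular}: it generates no continuous flow on $\rC$ \cite{M86}. Lyapunov spectra were constructed for regular equations in \cite{MS96} and for singular equations with a discrete delay in \cite{GRS}. The exponents are rarely explicit, so one needs to know whether they survive a small change of the model and whether a discretisation approximates them. Our main result answers both questions for every equation of the form \eqref{sde}.

The Euler--Maruyama scheme with step size $h=1/N$ is
$$
Y(lh+h)=Y(lh)+\sum_{i=0}^pL_i\hat Y_{lh}\,\big(W_i(lh+h)-W_i(lh)\big),
$$
where $\hat Y$ interpolates the grid values linearly. It is a product of independent random matrices of size $d(N+1)$. Let $\lambda_1^N(L)\ge\lambda_2^N(L)\ge\dots$ be its Lyapunov exponents per unit time.

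\begin{theorem}\label{main}
For every $L$ there are numbers $\lambda_1(L)\ge\lambda_2(L)\ge\dots$ in $[-\infty,\infty)$, tending to $-\infty$, such that the following holds for each $k$.
\begin{itemize}
\item[(i)] Every frame $\eta\in\rC^k$ satisfies
$$
\limsup_{t\to\infty}\frac1t\log[X^\eta_t]\le\lambda_1(L)+\dots+\lambda_k(L)\quad\mbox{a.s.}
$$
For a dense set of frames, the limit exists and equality holds almost surely. For $k=1$ the same is true in the supremum norm.
\item[(ii)] If $L^{(j)}_i\eta\to L_i\eta$ for all $i$ and all $\eta\in\rC$, then $\lambda_k(L^{(j)})\to\lambda_k(L)$.
\item[(iii)] $\lambda_k^N(L)\to\lambda_k(L)$ as $N\to\infty$.
\end{itemize}
\end{theorem}

Part (i) identifies the $\lambda_k$ as the Lyapunov exponents, counted with multiplicity. The main assertions are (ii) and (iii). The hypothesis in (ii) is weak convergence of the delay measures, so delays may move, merge, spread out or tend to zero. For example, if small delays are inserted into the drift and the noise of any linear SDE in $\R^d$, then the first $d$ exponents stay close to those of the SDE. In particular, almost sure instability is robust.

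Our second theorem shows that $\lambda_1$ is a real-valued continuous function of $L$. It is a stochastic version of Henry's theorem on small solutions \cite{He70}. For the scalar equation above, the lower bound is due to Mohammed and Scheutzow \cite[Theorem 2.3]{MS97}.

\begin{theorem}\label{small}
For every $L$ and $\eta\in\rC$, either almost surely $X^\eta(t)=0$ for all $t\ge(d^2+1)(d+2)$, or there is $c\in\R$ such that $\liminf_{t\to\infty}\frac1t\log\|X_t^\eta\|_\infty\ge c$ almost surely. Moreover, $\lambda_1(L)>-\infty$.
\end{theorem}

We now compare Theorem \ref{main} with earlier work. The easier half of continuity is upper semicontinuity, which expresses robustness of stability; see \cite{GMY} for results of that kind. For products of independent invertible matrices, continuity was proved under irreducibility assumptions by Furstenberg and Kifer \cite{FK} and Hennion \cite{Hen}. These assumptions were removed, for compactly supported laws, by Bocker and Viana \cite{BV} in dimension two and by Avila, Eskin and Viana \cite{AEV} in every finite dimension. Without invertibility, continuity fails already for a projection and a rotation of the plane, chosen by coin tossing \cite[Section 1]{AEV}; see also \cite{FD,DDGK}. For finite-dimensional SDEs, continuity and convergence of discretisations were studied under additional hypotheses in \cite{LZ} and \cite{Ta}, respectively. In infinite dimensions, Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ} proved stability of the exponents of certain compact cocycles under a particular non-degenerate Gaussian perturbation.

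The solution maps of \eqref{sde} are infinite-dimensional and non-invertible. They may be reducible, and in the singular case they are not even pathwise bounded. What we use in place of invertibility is their analytic dependence on the noise. No invariant measure on the sphere is needed.

Section \ref{sec:finite} states an abstract theorem for such maps. Section \ref{sec:values} shows that the logarithm of a volume at time $n$ is unlikely to fall much more than $n/\log n$ below its typical value. The use of localisation to bound sublevel sets of polynomials and analytic functions comes from Carbery and Wright \cite{CW} and Nazarov, Sodin and Volberg \cite{NSV}. Here the strong log-concavity of Gaussian measure supplies the factor $1/\log n$ on which the proof depends. In Section \ref{sec:uniform} we propagate growth from one time scale to all larger ones. This follows the scheme of large deviations and the avalanche principle introduced by Goldstein and Schlag \cite{GS} for quasi-periodic cocycles and made abstract by Duarte and Klein \cite{DK}. We need a version without operator norms. The last two sections return to differential equations.

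We shall use the following three known results. The first is the localisation lemma of Lov\'asz and Simonovits \cite[Lemma 2.5]{LS}.

\begin{proposition}\label{loc}
Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^D$ with positive integrals. Then there are $x,x'\in\R^D$ and an affine function $l:[0,1]\to[0,\infty)$ such that $\int_0^1l(s)^{D-1}g_i((1-s)x+sx')\,\dd s>0$ for $i=1,2$.
\end{proposition}

For the second, see \cite[Section 5]{LV} and, for its last sentence, \cite{BL}.

\begin{proposition}\label{logc}
Let $Z$ be a real random variable with a log-concave density and standard deviation $\sigma$. Then the density is at most $1/\sigma$, and $\P\{|Z-\E Z|>s\sigma\}\le\ee^{1-s}$ for $s\ge0$. If the density is a log-concave function times $\ee^{-z^2/2}$, then $\sigma\le1$.
\end{proposition}

The third is Henry's theorem \cite{He70}; see also \cite[Section 3.3]{HV}.

\begin{proposition}\label{henry}
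If $x'(t)=L_0x_t$, $x_0\in\rC$, and $\ee^{ct}x(t)\to0$ as $t\to\infty$ for every $c$, then $x(t)=0$ for $t\ge d$.
\end{proposition}

\section{Finite-time exponents}\label{sec:finite}

Let $H$ be an infinite-dimensional separable real Hilbert space. Let $\omega_1,\omega_2,\dots$ be independent, each being a sequence of independent standard normal variables, and let $\cF_n:=\sigma(\omega_1,\dots,\omega_n)$. In the applications, $\omega_n$ encodes the Brownian increments on $[n-1,n]$. For a square integrable $H$-valued function $F$ of these variables, with Wiener chaos decomposition $F=\sum_jF^{[j]}$, put
$$
|F|_r^2:=\sum_{j\ge0}(1+r)^j\,\E\|F^{[j]}\|^2 .
$$

A \emph{step} is a bounded linear map $A:H\to\rL_2(\cF_1;H)$. We do not require a pathwise bounded version. A family $\cA$ of steps is \emph{admissible} if it satisfies the following analyticity and compactness conditions.
\begin{itemize}
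\item[(A)] There are $r>0$ and $M\ge1$ such that $|A\eta|_r\le M\|\eta\|$ for all $A\in\cA$, $\eta\in H$.
\item[(C)] For every $\delta>0$ there is an orthogonal projection $P$ of finite rank such that $\E\|(I-P)A\eta\|^2\le\delta^2\|\eta\|^2$ for all $A\in\cA$, $\eta\in H$.
\end{itemize}

Fix such a family and $A\in\cA$. For an $\cF_s$-measurable vector $\xi$ and an orthonormal basis $(b_i)$ of $H$, define $A_{s,s+1}\xi:=\sum_i\langle\xi,b_i\rangle(Ab_i)(\omega_{s+1})$. The series converges in conditional mean square. Let $A_{s,t}:=A_{t-1,t}\cdots A_{s,s+1}$ and $A_n:=A_{0,n}$. The map $A_{s,t}$ is linear over $\cF_s$-measurable scalars, and conditionally on $\cF_s$ it acts like an independent copy of $A_{t-s}$.

Write $A\eta=\sum_\alpha h_\alpha(\omega_1)K_\alpha\eta$, with orthonormal Hermite polynomials $h_\alpha$ and deterministic operators $K_\alpha$. The Hermite coefficients of $A_n\eta$ are $K_{\alpha_n}\cdots K_{\alpha_1}\eta$. Summing over $\alpha_n,\dots,\alpha_1$ in turn and using (A), we get
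\begin{equation}\label{An}
|A_n\eta|_r\le M^n\|\eta\|.
\end{equation}

For $n\ge k\vee1$ we define the finite-time exponent
$$
\Lambda_k(n):=\log\sup\big\{\E\big([A_n\eta]^{1/n}\big):\ \eta\mbox{ an orthonormal $k$-frame}\big\}.
$$
Thus $\Lambda_0(n)=0$. Let $\zeta$ be an $\cF_s$-measurable $k$-frame. Orthonormalising $\zeta$ and using the inequalities of Hadamard and H\"older gives
\begin{equation}\label{mom}
\E\big([A_{s,s+n}\zeta]^\theta\,\big|\,\cF_s\big)\le M^{kn\theta}[\zeta]^\theta,\qquad 0<\theta\le2/k.
\end{equation}
If $m\ge k\vee1$ and $n=jm+j'$ with $0\le j'<m$, then successive conditioning gives
\begin{equation}\label{sub}
\E\big([A_{s,s+n}\zeta]^{1/m}\,\big|\,\cF_s\big)\le\ee^{j\Lambda_k(m)}M^{kj'/m}[\zeta]^{1/m}.
\end{equation}
By the inequalities of Jensen and Markov, it follows that
\begin{gather}
n\Lambda_k(n)\le jm\Lambda_k(m)+kj'\log M\qquad\mbox{if }n\ge m,\label{mono}\\
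\P\big\{[A_{s,s+n}\zeta]>\ee^{(\Lambda_k(m)+\varepsilon)n}[\zeta]\big\}\le\ee^{-\varepsilon n/m}\qquad\mbox{if $m$ divides $n$.}\label{upper}
\end{gather}

For a linear map $T$ from a finite-dimensional subspace $V$ to $H$, let $s_k(T)$ be the product of its $k$ largest singular values, that is, the maximal expansion of $k$-volumes. The function $k\mapsto\log s_k(T)$ is concave. Moreover, $s_k(T)\le\sum_\eta[T\eta]$, where $\eta$ runs through the $k$-element subframes of an orthonormal basis of $V$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] The limit $\Lambda_k:=\lim_n\Lambda_k(n)=\inf_n\Lambda_k(n)$ exists in $[-\infty,k\log M]$. Every $k$-frame $\eta$ satisfies $\limsup_n\frac1n\log[A_n\eta]\le\Lambda_k$ a.s.
\item[(b)] For each $a\in\R$ there is $J=J(a)\ge1$ such that $\Lambda_k(n)\le(a-1)k$ for all $n\ge k\ge J$ and all $A\in\cA$.
\item[(c)] For $k\ge1$ we have $\Lambda_{k-1}+\Lambda_{k+1}\le2\Lambda_k$ and $\Lambda_{k+1}/(k+1)\le\Lambda_k/k$.
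\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from \eqref{mom} and \eqref{mono}. For $c>\Lambda_k$, \eqref{sub} shows that $\P\{[A_n\eta]>\ee^{cn}\}$ decays exponentially, uniformly over orthonormal $\eta$. Apply the Borel--Cantelli lemma.

(b) Take $\delta\le1$, $P$ as in (C), and $T:=\delta P+(I-P)$. Then $\E\|TA\eta\|^2\le(2M\delta)^2\|\eta\|^2$, and $[x]\le\delta^{-\operatorname{rank}P}[Tx]$ for every frame $x$. Hence $\E([A\eta]^{1/k})\le2M\sqrt\delta$ for orthonormal $k$-frames with $k\ge2\operatorname{rank}P$. Iteration and Jensen's inequality yield $\Lambda_k(n)\le k\log(2M\sqrt\delta)$. Choose $\delta$ small.

(c) For each $j$, choose orthonormal $j$-frames $\eta^{n,j}$ such that the means of $[A_n\eta^{n,j}]^{1/n}$ tend to $\ee^{\Lambda_j}$. These variables are bounded in $\rL_2$ by \eqref{mom}, and their excess over $\ee^{\Lambda_j}$ tends to zero in probability by the proof of (a). They therefore converge to $\ee^{\Lambda_j}$ in probability. Let $T_n$ be the restriction of $A_n$ to the span of $\eta^{n,k-1}$ and $\eta^{n,k+1}$. This span has dimension at most $2k$, so $\P\{s_k(T_n)>\ee^{cn}\}\to0$ for $c>\Lambda_k$. Now use $s_{k-1}s_{k+1}\le s_k^2$ and $s_{k+1}^{k}\le s_k^{k+1}$.
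\end{proof}

Put $\lambda_k(A):=\Lambda_k-\Lambda_{k-1}$, with the value $-\infty$ if $\Lambda_k=-\infty$. By the lemma, $\lambda_k(A)$ decreases to $-\infty$, uniformly in $A\in\cA$. For $a\in\R$ let
$$
G_n(a):=\max_{0\le k\le n}\big(\Lambda_k(n)-ak\big),\qquad G(a):=\max_{k\ge0}(\Lambda_k-ak)=\sum_{k\ge1}(\lambda_k(A)-a)^+.
$$
Only indices $k<J(a)$ contribute. The next theorem will be proved in Section \ref{sec:uniform}.

\begin{theorem}\label{abstract}
Let $\cA$ be admissible.
\begin{itemize}
\item[(a)] For each $a\in\R$ there are $C$ and $n_0$ such that, for all $A\in\cA$ and $n\ge n_0$,
$$
0\le G_n(a)-G(a)\le C\,\frac{\log\log n}{\log n}.
$$
\item[(b)] If $A^{(j)},A\in\cA$ and $A^{(j)}\eta\to A\eta$ in $\rL_2$ for each $\eta\in H$, then $\lambda_k(A^{(j)})\to\lambda_k(A)$ for each $k$.
\item[(c)] Let $e_1,e_2,\dots\in H$ have dense linear span, with $\sum\|e_i\|<\infty$. Put $\xi_l:=\sum_ig_{li}e_i$, where the $g_{li}$ are independent standard normal variables, independent of the noise. Then for each $A\in\cA$ and almost every value of $\xi=(\xi_1,\dots,\xi_k)$, we have $\frac1n\log[A_n\xi]\to\Lambda_k$ a.s.
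\end{itemize}
\end{theorem}

The point of (a) is its uniformity. We do not claim that the rate is optimal.

\section{Small values of Wiener functionals}\label{sec:values}

We start in one dimension.

\begin{lemma}\label{oned}
For $\kappa\ge1$ there are $C_1,K_0\ge3$ with the following property. Let $Z$ have a log-concave density and standard deviation $\sigma\le1$, with $|\E Z|\le\kappa\sigma$. Let $K\ge K_0$, and let $\varphi$ be an entire function with $\varphi(0)=1$ and $\log|\varphi(z)|\le\kappa(K+|z|^2)$ for all complex $z$. Then
$$
\P\big\{\log|\varphi(Z)|<-C_1yK/\log K\big\}\le C_1\ee^{-y},\qquad1\le y\le K^{1/8}.
$$
\end{lemma}

\begin{proof}
Let $R:=K^{1/4}$ and let $z_1,\dots,z_\nu$ be the zeros of $\varphi$ in $|z|<R$, with multiplicity. Jensen's formula on the circle of radius $\sqrt K$ gives $\nu\le8\kappa K/\log K$. Write
$$
\varphi(z)=g(z)\prod_{j=1}^\nu\frac{R(z-z_j)}{R^2-\bar z_jz}.
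$$
Then $|g(0)|\ge1$, and in $|z|<R$ the function $g$ has no zeros and satisfies $|g|\le\ee^{2\kappa K}$. Harnack's inequality for $2\kappa K-\log|g|$ shows that $\log|g(z)/g(0)|\ge-8\kappa K|z|/R$ for $|z|\le R/2$. Therefore
\begin{equation}\label{factor}
\log|\varphi(z)|\ge\sum_{j=1}^\nu\log|1-z/z_j|-\nu-8\kappa K^{7/8},\qquad|z|\le K^{1/8}.
\end{equation}
For complex $w\ne0$ and $\delta\le1/2$, Proposition \ref{logc} and Chebyshev's inequality give
$$
\P\{|1-Z/w|<\delta\}\le\min\Big\{\frac{2\delta|w|}\sigma,\frac{4(1+\kappa^2)\sigma^2}{|w|^2}\Big\}\le C\delta^{2/3},
$$
with $C$ depending only on $\kappa$. Thus $\E|1-Z/w|^{-1/2}\le C$ uniformly in $w$. If $\nu\ge1$, H\"older's inequality yields $\E\prod_j|1-Z/z_j|^{-1/(2\nu)}\le C$. So the sum in \eqref{factor}, evaluated at $Z$, is below $-2\nu y$ with probability at most $C\ee^{-y}$. Finally, $\P\{|Z|>K^{1/8}\}\le\ee^{1+\kappa-y}$ by Proposition \ref{logc}.
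\end{proof}

\begin{proposition}\label{conc}
For $k\ge1$, $r>0$ and $\beta\in(0,1)$ there are $c,C,K_0>0$ with the following property. Let $K\ge K_0$, and let $F=(F_1,\dots,F_k)$ be a random frame in a separable Hilbert space with $|F_i|_r\le\ee^K$ for all $i$. Put $u:=\log[F]$ and suppose that $\P\{u>b\}\ge\beta$ for some $b\ge-K$. Then
\begin{gather*}
\P\{u<b-x\}\le CK^{-cx/K}\qquad(0\le x\le K),\\
\E\big((b-u)^+\big)^2\le C(K/\log K)^2,\qquad\E u^2\le CK^2 .
\end{gather*}
\end{proposition}

\begin{proof}
Take $C_1$ from Lemma \ref{oned} with $\kappa:=\max\{2k+1,\,k/(2r),\,2/\sqrt\beta\}$. We show that
\begin{equation}\label{tail}
\P\{u<b-C_1yK/\log K\}\le C_1\ee^{-y},\qquad1\le y\le K^{1/8}.
\end{equation}
Truncating the Hermite expansions does not increase $|F_i|_r$, and the truncations converge in $\rL_2$. By the portmanteau theorem it suffices to prove \eqref{tail} for polynomials $F_i$ on $\R^D$, with its standard Gaussian measure, under the assumption $\P\{u>b\}>\beta/2$.

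Put $S_i(x)^2:=\sum_\alpha r^{|\alpha|}\|\partial^\alpha F_i(x)\|^2/\alpha!$. Differentiating the Hermite expansion and using $\sum_{\alpha\le\alpha'}\binom{\alpha'}{\alpha}r^{|\alpha|}=(1+r)^{|\alpha'|}$, we find $\E S_i^2=|F_i|_r^2\le\ee^{2K}$. For a real unit vector $e$ and complex $z$, Taylor's formula and the Cauchy--Schwarz inequality give, in the complexified space,
\begin{equation}\label{fock}
\|F_i(x+ze)\|\le S_i(x)\,\ee^{|z|^2/(2r)}.
\end{equation}

For large $K$ the open set $U:=\{u>b,\ \max_iS_i<\ee^{2K}\}$ has probability greater than $\beta/4$. Suppose that the open set $V:=\{u<b-C_1yK/\log K\}$ has probability greater than $C_1\ee^{-y}$. Apply Proposition \ref{loc} to $\mathbf 1_U-\beta/4$ and $\mathbf 1_V-C_1\ee^{-y}$, each multiplied by the Gaussian density. We obtain a probability measure $\mu$ on a segment with
$$
\mu(U)>\beta/4,\qquad\mu(V)>C_1\ee^{-y}.
$$
The segment is not a point, since $U\cap V=\emptyset$. In arclength, the density of $\mu$ is a log-concave function times a Gaussian density of variance one. Its standard deviation $\sigma$ is therefore at most one. By Chebyshev's inequality, the segment contains a point $x_0\in U$ within $2\sigma/\sqrt\beta$ of the mean of $\mu$. Write $\mu$ as the law of $x_0+Ze$ with $|e|=1$. Then $Z$ is as in Lemma \ref{oned}.

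Let $\Phi:=F_1\wedge\dots\wedge F_k$ and $\varphi(z):=\langle\Phi(x_0+ze),\Phi(x_0)\rangle/\|\Phi(x_0)\|^2$. Then $\varphi(0)=1$, and \eqref{fock} gives $\log|\varphi(z)|\le(2k+1)K+k|z|^2/(2r)$. For real $z$ we have $u(x_0+ze)\ge b+\log|\varphi(z)|$. Lemma \ref{oned} now yields $\mu(V)\le C_1\ee^{-y}$, a contradiction. This proves \eqref{tail}.

The first assertion follows with $y=x\log K/(C_1K)$; it is trivial if this number is below one. The hypotheses remain true when $K$ is increased. Applying \eqref{tail} with $K\vee y^8$ in place of $K$, we get
$$
\P\{u<b-C_1y^9K/\log K\}\le C_1\ee^{-y}\qquad\mbox{for all }y\ge1,
$$
which gives the second assertion. The third follows from $u^-\le K+(b-u)^+$ and $\E\ee^{u/k}\le\ee^K$.
\end{proof}

\section{Uniform convergence of the exponents}\label{sec:uniform}

We now show that, in the presence of a gap, growth observed on one sufficiently long time scale persists.

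\begin{proposition}\label{persist}
For $k\ge1$ and $B\ge1$ there are $C_0,\varepsilon_0>0$, depending only on $k,B,r,M$, such that the following holds. Let $0<\varepsilon<\varepsilon_0$, let $m\ge\varepsilon^{-C_0/\varepsilon}$ and $q\ge\varepsilon^{-2}$ be integers, and put $N:=qm$ and $\ell:=\Lambda_k(m)$. Suppose that
$$
\ell\ge-B,\qquad\Lambda_{k-1}(m)+\Lambda_{k+1}(m)\le2\ell-40\varepsilon,
$$
and that $\eta$ is an orthonormal $k$-frame with $\E([A_{2N}\eta]^{1/(2N)})\ge\ee^{\ell-\varepsilon/100}$. Then
$$
\liminf_{n\to\infty}\frac1n\log[A_n\eta]\ge\ell-12\varepsilon\quad\mbox{a.s.}
$$
In particular, $\Lambda_k\ge\ell-12\varepsilon$.
\end{proposition}

\begin{proof}
Constants $c,C$ depend only on $k,B,r,M$. Put $u(s,t):=\log[A_{s,t}\eta]$ and $f(n):=\E u(0,n)$. Call a positive multiple $n$ of $N$ \emph{good} if $f(n)\ge(\ell-\varepsilon)n$. We apply Proposition \ref{conc} to $A_n\eta$ with $\beta=1/2$ and $K=(B+1+\log M)n$, as \eqref{An} allows.

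\medskip\noindent{\bf Step 1: Good times.}
Let $n$ be good. By \eqref{sub}, $\E(u(0,n)-\ell n)^+\le m\le\varepsilon n$. Hence $\E(\ell n-u(0,n))^+\le2\varepsilon n$, and so $\P\{u(0,n)>(\ell-4\varepsilon)n\}\ge1/2$. Proposition \ref{conc} gives
\begin{equation}\label{lower}
\P\{u(0,n)<(\ell-5\varepsilon)n\}\le Cn^{-c\varepsilon},\qquad\E u(0,n)^2\le Cn^2 .
\end{equation}

\medskip\noindent{\bf Step 2: The first scale.}
Let $Y:=u(0,2N)/(2N)-\ell$. By \eqref{sub}, $\E\ee^{2qY}\le1$, so $\E(\ee^Y-1)^+\le1/(2q)$. Since $\E\ee^Y\ge1-\varepsilon/100$, we get $\E(1-\ee^Y)^+\le\varepsilon/50$. Therefore $\P\{Y>-\varepsilon/8\}\ge1/2$, and Proposition \ref{conc} yields
$$
\E Y\ge-\varepsilon/8-C/\log N\ge-\varepsilon/4 .
$$
By \eqref{sub} and Jensen's inequality, $f(N)\le\ell N$ and $f(2N)\le f(N)+\ell N$. Thus $N$ and $2N$ are good, and
\begin{equation}\label{start}
f(2N)-f(N)\ge(\ell-\varepsilon/2)N .
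\end{equation}

\medskip\noindent{\bf Step 3: Adding a block.}
Let $j\in\{2,3\}$ and suppose that $n$, $2n$ and $jn$ are good. We claim that
\begin{equation}\label{aval}
f((j+1)n)-f(jn)\ge f(2n)-f(n)-\theta(n)n,
\end{equation}
where $\theta(n):=C(n^{-c\varepsilon}+\ee^{-\varepsilon n/(2m)})$.

Put $s:=(j-1)n$, $t:=jn$ and $T:=A_{t,t+n}$. By \eqref{lower}, the frames $A_s\eta$, $A_t\eta$ and $A_{s,t}\eta$ almost surely have positive volume. Let $\xi$ be the Gram--Schmidt orthonormalisation of $A_s\eta$, and put $x:=A_{s,t}\xi$ and $y:=A_{s,t}\eta$. Then
\begin{equation}\label{ratios}
\log\frac{[Tx]}{[x]}=u(0,t+n)-u(0,t),\qquad\log\frac{[Ty]}{[y]}=u(s,t+n)-u(s,t).
\end{equation}
We show that $x$ and $y$ span almost the same plane, so that these ratios can be compared.

Let $w$ be the orthonormalisation of $y$, and let $v_l$ be the orthogonal projection of $w_l$ onto the span of $x$. Write $y^{(i)}$ for $y$ with $y_i$ removed. If $w_l=\sum_ic_iy_i$, then $|c_i|[y]=[w_l,y^{(i)}]\le[y^{(i)}]$. The distance of $y_i$ from the span of $x$ is $[x,y_i]/[x]$. Hence
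$$
\|w_l-v_l\|\le\delta:=\sum_{i=1}^k\frac{[y^{(i)}]\,[x,y_i]}{[x]\,[y]}.
$$
The $\cF_t$-measurable frames $\zeta^l:=(v_1,\dots,v_{l-1},w_l-v_l,w_{l+1},\dots,w_k)$ satisfy $[\zeta^l]\le\delta$. The frame $v$ lies in the span of $x$ and has volume at most one. By multilinearity,
\begin{equation}\label{compare}
\frac{[Tx]}{[x]}\ge[Tv]\ge[Tw]-\sum_{l=1}^k[T\zeta^l]=\frac{[Ty]}{[y]}-\sum_{l=1}^k[T\zeta^l].
\end{equation}

Note that $\log[x]=u(0,t)-u(0,s)$, and that $(x,y_i)$ is the image under $A_{s,t}$ of an $\cF_s$-measurable $(k+1)$-frame of volume at most one. By \eqref{upper}, \eqref{lower} and the gap assumption, the following bounds hold for all $i,l$ outside an event of probability at most $C(n^{-c\varepsilon}+\ee^{-\varepsilon n/m})$:
\begin{gather*}
[x]\ge\ee^{(\ell-17\varepsilon)n},\qquad\ee^{(\ell-5\varepsilon)n}\le[y]\le\ee^{(\ell+\varepsilon)n},\qquad[Ty]\ge\ee^{(2\ell-10\varepsilon)n},\\
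[y^{(i)}]\,[x,y_i]\le\ee^{(2\ell-38\varepsilon)n},\qquad[T\zeta^l]\le\ee^{(\ell+\varepsilon)n}\delta .
\end{gather*}
They imply $\delta\le k\ee^{-16\varepsilon n}$. The sum in \eqref{compare} is then at most $k^2\ee^{(\ell-15\varepsilon)n}$, while $[Ty]/[y]\ge\ee^{(\ell-11\varepsilon)n}$. So outside the exceptional event,
\begin{equation}\label{half}
\frac{[Tx]}{[x]}\ge\frac12\,\frac{[Ty]}{[y]}.
\end{equation}

For $C_0$ large and $\varepsilon_0$ small, \eqref{half} and \eqref{lower} show that $u(0,t+n)>-(B+1)(t+n)$ with probability at least $1/2$. By Proposition \ref{conc}, $u(0,t+n)$ has $\rL_2$-norm at most $Cn$. The other three values of $u$ in \eqref{ratios} have the same bound by \eqref{lower}. Take logarithms in \eqref{half} and integrate, using the Cauchy--Schwarz inequality on the exceptional event. This proves \eqref{aval}, after adjusting $c$ and $C$.

\medskip\noindent{\bf Step 4: Induction.}
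Let $n_i:=2^iN$. For $C_0$ large and $\varepsilon_0$ small,
$$
\sum_{i\ge0}\theta(n_i)\le C\big(\varepsilon^{-1}N^{-c\varepsilon}+\ee^{-1/(2\varepsilon)}\big)\le C\big(\varepsilon^{cC_0-1}+\ee^{-1/(2\varepsilon)}\big)\le\varepsilon/2 .
$$
We claim that $n_i$ and $2n_i$ are good and that
$$
f(2n_i)-f(n_i)\ge\Big(\ell-\frac\varepsilon2-\sum_{l<i}\theta(n_l)\Big)n_i .
$$
For $i=0$ this is Step 2. Given the claim for $i$, \eqref{aval} with $j=2$ shows that $3n_i$ is good. Then \eqref{aval} with $j=3$ shows that $4n_i$ is good. Adding the two inequalities proves the claim for $i+1$.

By \eqref{lower} and the Borel--Cantelli lemma, almost surely $u(0,n_i)\ge(\ell-5\varepsilon)n_i$ for all large $i$. For integers $t\in[n_i/2,n_i]$, \eqref{sub} gives
$$
\P\{u(0,n_i)-u(0,t)>\ell(n_i-t)+\varepsilon n_i\}\le C\ee^{-\varepsilon n_i/m},
$$
which is summable over $t$ and $i$. Hence almost surely $u(0,t)\ge\ell t-6\varepsilon n_i\ge(\ell-12\varepsilon)t$ for all large $t$. The last assertion follows from Lemma \ref{basic}(a).
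\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
(a) The lower bound follows from Lemma \ref{basic}. For the upper bound, let $J:=J(a)$ and $B:=|a|J+1$. With a large constant $C_2$, put
$$
\varepsilon:=C_2\frac{\log\log n}{\log n},\qquad q:=\lceil\varepsilon^{-2}\rceil,\qquad m_i:=\lceil n^{1/3}\rceil(2q)^i
$$
for $0\le i\le I:=\lfloor\log n/(10\log\log n)\rfloor$. If $C_2$ and then $n$ are large, all $m_i$ lie between $\varepsilon^{-C_0/\varepsilon}$ and $n^{2/3}$, where $C_0$ serves for all $k\le J$, and $20\varepsilon J^2<1$.

For each $k\le J$, the sequence $\Lambda_k(m_i)\vee(-B-1)$ is non-increasing by \eqref{mono}, and it stays in an interval which does not depend on $A$ or $n$. For $C_2$ large there is thus an $i<I$ at which none of these sequences drops by more than $\varepsilon/200$. Put $m:=m_i$, and let $k$ maximise
$$
\Lambda_k(m)-ak+20\varepsilon k^2,\qquad0\le k\le J .
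$$
The maximum is non-negative. Therefore $k<J$, by Lemma \ref{basic}(b), and $\Lambda_k(m)\ge-B$. If $k\ge1$, comparison with $k\pm1$ gives the gap assumption of Proposition \ref{persist}. A frame $\eta$ as required there exists because $\Lambda_k(2qm)\ge\Lambda_k(m)-\varepsilon/200$. So $\Lambda_k\ge\Lambda_k(m)-12\varepsilon$, which is also true for $k=0$. It follows that
$$
G_m(a)\le\Lambda_k(m)-ak+20\varepsilon J^2\le G(a)+(12+20J^2)\varepsilon .
$$
Finally, \eqref{mono} gives $G_n(a)\le G_m(a)+Cm/n\le G_m(a)+Cn^{-1/3}$.

\medskip
(b) Let $x,x'$ be random $k$-frames whose components have $\rL_2$-norm at most $R$ and differ by at most $\delta$ in $\rL_2$. For $n\ge k$, multilinearity and H\"older's inequality give
\begin{equation}\label{hold}
\big|\E([x]^{1/n})-\E([x']^{1/n})\big|\le k(\delta R^{k-1})^{1/n}.
\end{equation}
By induction and dominated convergence, $A_n^{(j)}\eta\to A_n\eta$ in $\rL_2$ for all $n$ and $\eta$. Thus $\liminf_j\Lambda^{(j)}_k(n)\ge\Lambda_k(n)$. Applying (a) and letting $n\to\infty$, we obtain $\liminf_jG^{(j)}(a)\ge G(a)$.

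For the reverse inequality, take $P$ and $\delta$ as in (C). For $\|\eta\|\le1$,
$$
\big\|(A^{(j)}_{1,n+1}-A_{1,n+1})A^{(j)}_1\eta\big\|_{\rL_2}\le M\big\|(A_n^{(j)}-A_n)P\big\|_{H\to\rL_2}+2M^n\delta .
$$
Since $P$ has finite rank and $\delta$ is arbitrary, the left side tends to zero as $j\to\infty$, uniformly in $\eta$. By \eqref{hold}, Jensen's inequality and \eqref{mom},
$$
\limsup_j\Lambda_k^{(j)}\le\limsup_j\Lambda_k^{(j)}(n+1)\le\frac{n\Lambda_k(n)+k\log M}{n+1}.
$$
Letting $n\to\infty$ gives $\limsup_j\Lambda^{(j)}_k\le\Lambda_k$. Hence $G^{(j)}(a)\to G(a)$ for every $a$.

Consider any subsequence along which each $\lambda_k(A^{(j)})$ has a limit $\lambda_k'\in[-\infty,\log M]$. By Lemma \ref{basic}(b), $\sum_k(\lambda'_k-a)^+=\sum_k(\lambda_k(A)-a)^+$ for all $a$. The right derivative in $a$ counts, up to sign, the terms exceeding $a$. Both sequences are non-increasing, so they coincide.

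\medskip
(c) By Lemma \ref{basic}(a), only the lower bound is needed, and we may assume $\Lambda_k>-\infty$. Let $k_0+1,\dots,k_1$ be the indices $j$ with $\lambda_j(A)=\lambda_k(A)$. For $j\in\{k_0,k_1\}\setminus\{0\}$ we have $\Lambda_{j-1}+\Lambda_{j+1}<2\Lambda_j$. So Proposition \ref{persist} applies to $j$ for small $\varepsilon$ and large $m$. By \eqref{hold}, the frames can be chosen in $V:=\operatorname{span}(e_1,\dots,e_D)$ for some $D$. Thus
$$
\liminf_n\frac1n\log s_j(A_n|_V)\ge\Lambda_j-12\varepsilon\quad\mbox{a.s.}
$$
for $j=k_0,k_1$. The same holds for $j=k$, since $\log s_j$ is concave and $\Lambda_j$ is affine on $[k_0,k_1]$. Also, $s_k(A_n|_V)$ is bounded by a constant times the largest of the volumes $[A_n(e_{i_1},\dots,e_{i_k})]$ with $i_1<\dots<i_k\le D$.

Fix such indices, and condition on the noise and on all $g_{li}$ except $g_{1i_1},\dots,g_{ki_k}$. Then $A_n\xi_1\wedge\dots\wedge A_n\xi_k$ is affine in each remaining variable, and the coefficient of their product is $A_ne_{i_1}\wedge\dots\wedge A_ne_{i_k}$. For vectors $v,w$ and a standard normal $g$ we have $\P\{\|v+gw\|<\delta\|w\|\}\le\delta$. Using this $k$ times gives
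$$
\P\big\{[A_n\xi]<n^{-2k}[A_n(e_{i_1},\dots,e_{i_k})]\big\}\le kn^{-2}.
$$
The Borel--Cantelli lemma yields $\liminf_n\frac1n\log[A_n\xi]\ge\Lambda_k-12\varepsilon$ a.s. Let $\varepsilon\to0$ along a sequence and apply Fubini's theorem.
\end{proof}

\section{Admissibility of the solution maps}\label{sec:adm}

We now take $H=\rM_2$. For a square integrable function $x$, the map $s\mapsto L_ix_s$ is a convolution with a finite measure. It is defined almost everywhere, and
\begin{equation}\label{young}
\int_0^t|L_ix_s|^2\,\dd s\le C\int_{-1}^t|x(s)|^2\,\dd s .
\end{equation}
With this bound, the usual Picard iteration gives a unique solution of \eqref{sde} for each $\eta\in\rM_2$. Its segments form a continuous strong Markov process in $\rM_2$, and
\begin{equation}\label{gron}
\E\sup_{0\le t\le1}\|X_t^\eta\|^2\le C\|\eta\|^2 .
\end{equation}
The constants depend only on $d$, $p$ and a bound for the $\|L_i\|$. So $A^L\eta:=X_1^\eta$ is a step, and $A^L_n\eta=X^\eta_n$.

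For the Euler scheme, identify the grid values $(y_{-N},\dots,y_0)$ with the pair in $\rM_2$ formed by $y_0$ and the step function equal to $y_l$ on $[lh,lh+h)$, $-N\le l<0$. Let $P_N$ be the orthogonal projection onto these pairs, and let $A^{L,N}\eta$ be the result of $N$ Euler steps started at $P_N\eta$. Let $L_i^N$ be linear interpolation from the grid followed by $L_i$. It is given by a measure on the grid, $\|L_i^N\|\le\|L_i\|$, and $L^N_i\eta\to L_i\eta$ for $\eta\in\rC$. If $\bar Y$ is the step function of the Euler values, then these values lie on the continuous process
\begin{equation}\label{euler}
Y(t)=y_0+\sum_{i=0}^p\int_0^tL_i^N\bar Y_s\,\dd W_i(s).
\end{equation}
By \eqref{young} and Gronwall's lemma, $\E\sup_{0\le t\le1}|Y(t)|^2\le C\|\eta\|^2$ uniformly in $N$.

\begin{lemma}\label{adm}
If $L$ ranges over a bounded set and $N$ over $\N$, then the steps $A^L$ and $A^{L,N}$ form an admissible family. For each $\eta\in\rM_2$ we have $A^{L,N}\eta\to A^L\eta$ in $\rL_2$. Under the hypothesis of Theorem \ref{main}(ii), also $A^{L^{(j)}}\eta\to A^L\eta$ in $\rL_2$.
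\end{lemma}

\begin{proof}
Projecting \eqref{sde} or \eqref{euler} onto the $j$-th chaos gives a linear equation which determines the $j$-th component of the solution from the $(j-1)$-st. Consequently, multiplying $L_1,\dots,L_p$ by $\sqrt{1+r}$ multiplies the $j$-th component by $(1+r)^{j/2}$. The second moment bound for the modified equation is therefore (A).

By It\^o's isometry and \eqref{young}, we have $\E|X(t)-X(s)|^2\le\int_s^t\psi$ for $0\le s\le t\le1$, with a function $\psi\ge0$ satisfying $\int_0^1\psi\le C\|\eta\|^2$. Hence, for every $n$,
\begin{equation}\label{stepf}
\E\int_0^1\big|X(t)-X(\lfloor nt\rfloor/n)\big|^2\,\dd t\le C\|\eta\|^2/n .
\end{equation}
The same holds for $Y$. Let $P:=P_{n!}$. Then $\E\|(I-P)A\eta\|^2\le C\|\eta\|^2/n$ for $A=A^L$, and for $A=A^{L,N}$ with $N>n$. For $N\le n$ the left side is zero. This proves (C).

The $L^{(j)}$ are bounded by the uniform boundedness principle. So it suffices to prove both convergence statements for $\eta$ in the dense subspace $\rC$. Gronwall's lemma bounds $\E\|A^{L^{(j)}}\eta-A^L\eta\|^2$ by
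$$
C\sum_i\E\int_0^1|(L_i^{(j)}-L_i)X_t|^2\,\dd t,
$$
which tends to zero by dominated convergence. For \eqref{euler} we get the same bound with $L_i^N$ in place of $L_i^{(j)}$, plus $C\|P_N\eta-\eta\|^2+C\|\eta\|^2/N$ by \eqref{young} and \eqref{stepf}.
\end{proof}

\begin{lemma}\label{time}
For every $k$-frame $\eta$, the upper and lower limits of $\frac1t\log[X^\eta_t]$ almost surely agree with those along the integers. For $k=1$ they also agree with those of $\frac1t\log\|X^\eta_t\|_\infty$.
\end{lemma}

\begin{proof}
Orthonormalisation and \eqref{gron} give $\E\sup_{t\le1}[X^\eta_t]^{1/k}\le C[\eta]^{1/k}$. Fix a rational $c$. Apply the Markov property at time $n$, and at the first time $t\ge n$ with $[X_t]\le\ee^{cn}$. It shows that each of the events
$$
\Big\{\sup_{n\le t\le n+1}[X_t]>n^{2k}[X_n]\Big\},\qquad\Big\{\inf_{n\le t\le n+1}[X_t]\le\ee^{cn},\ [X_{n+1}]>n^{2k}\ee^{cn}\Big\}
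$$
has probability at most $Cn^{-2}$. The Borel--Cantelli lemma proves the first claim. The second follows from $\|X_t\|/\sqrt2\le\|X_t\|_\infty\le\sup_{t-1\le s\le t}\|X_s\|$ for $t\ge1$.
\end{proof}

Before concluding, we record that the abstract theorem also applies to parabolic equations, including equations with gradient noise. Let $D\ge0$ be a self-adjoint operator with compact resolvent on a Hilbert space $H$, and let $V$ be the domain of $D^{1/2}$ with the graph norm. Fix $\alpha\in(0,2)$ and $b>0$. Consider operators $B_0,\dots,B_p:V\to H$ of norm at most $b$ such that
$$
\sum_{i=1}^p\|B_iv\|^2\le(2-\alpha)\|D^{1/2}v\|^2+b\|v\|^2,\qquad v\in V.
$$

\begin{proposition}\label{spde}
Within this class, every Lyapunov exponent of
$$
\dd X=-DX\,\dd t+\sum_{i=0}^pB_iX\,\dd W_i
$$
is continuous under strong convergence of the $B_i$. It is also the limit of the corresponding exponents of the spectral Galerkin approximations.
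\end{proposition}

\begin{proof}
We use variational solutions \cite{RL}. It\^o's formula for $\|X\|^2$ gives
$$
\sup_{t\le1}\E\|X(t)\|^2+\E\int_0^1\|X(t)\|_V^2\,\dd t\le C\|\eta\|^2 .
$$
This remains true when $B_1,\dots,B_p$ are multiplied by $\sqrt{1+\alpha/2}$, so (A) follows as in Lemma \ref{adm}. If $B_i^{(j)}\to B_i$ strongly, the same estimate for the difference of solutions gives
$$
\sup_{t\le1}\E\|X^{(j)}(t)-X(t)\|^2\le C\sum_i\E\int_0^1\|(B_i^{(j)}-B_i)X\|^2\,\dd t\to0 .
$$

To check (C) for this sequence and its limit, let $\Pi_N$ project onto the first $N$ eigenvectors of $D$. For each $j$ and unit $\eta$ there is $s\in[0,1]$ with $\E\|X^{(j)}(s)\|_V^2\le C$. Thus $(I-\Pi_N)X^{(j)}(s)$ is uniformly small in $\rL_2$ for large $N$. Fix such an $N$. The solutions started at the first $N$ eigenvectors, over all $j$ and all times in $[0,1]$, form a relatively compact subset of $\rL_2$. On this set $I-\Pi_{N'}$ tends to zero uniformly as $N'\to\infty$. Linearity and the Markov property at $s$ now give (C), and Theorem \ref{abstract}(b) applies.

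For the Galerkin approximations, take $B_i^{(N)}:=\Pi_NB_i\Pi_N$ and let $\Pi_N$ precede the resulting step. This preserves (A), (C) and strong convergence.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{small}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda_k(L):=\lambda_k(A^L)$. In Theorem \ref{abstract}(c), choose $e_i\in\rC$ with dense span in $\rC$ and $\sum\|e_i\|_\infty<\infty$. The law of $\xi$ then has full support in $\rC^k$. So (i) follows from that theorem and Lemmas \ref{basic}, \ref{adm} and \ref{time}. Part (ii) follows from Lemma \ref{adm} and Theorem \ref{abstract}(b).

The vectors $P_N\xi_l$ are independent non-degenerate Gaussian vectors in the state space of the Euler scheme. By Oseledets' theorem, their volume grows at the rate $\lambda_1^N(L)+\dots+\lambda_k^N(L)$. Theorem \ref{abstract}(c) therefore gives $\lambda_k(A^{L,N})=\lambda_k^N(L)$ for $k\le d(N+1)$. Now (iii) follows in the same way as (ii).
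\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $S(t)$ be the semigroup on $\rM_2$ of $x'(t)=L_0x_t$, and let $\iota v:=(v,0)\in\rM_2$ for $v\in\R^d$. For $1\le i\le p$ put $y_i^\xi(s):=L_iS(s)\xi$, defined for almost every $s$, and $\Gamma_i(s)v:=y_i^{\iota v}(s)$. The matrices $\Gamma_i(s)$ are locally bounded in $s$. We iterate the variation of constants formula
$$
X_t^\xi=S(t)\xi+\sum_{i=1}^p\int_0^tS(t-s)\iota L_iX^\xi_s\,\dd W_i(s).
$$
This shows that the chaos components of $X^\xi_t$ satisfy $X_t^{[0]}=S(t)\xi$ and, for $j\ge1$ and every continuous Hilbert seminorm $\|\cdot\|_*$,
\begin{equation}\label{chaos}
\E\|X_t^{[j]}\|_*^2=\sum_{i_1,\dots,i_j}\int\big\|S(u_0)\iota\,\Gamma_{i_j}(u_j)\cdots\Gamma_{i_2}(u_2)\,y^\xi_{i_1}(u_1)\big\|_*^2\,\dd u_1\cdots\dd u_j .
\end{equation}
The integral is over $u_1,\dots,u_j>0$ with $u_0:=t-u_1-\dots-u_j>0$.

Call a closed subspace \emph{invariant} if $X^\xi_t$ almost surely belongs to it for each of its elements $\xi$ and each $t$. Let $\eta\ne0$, let $H'$ be the smallest invariant subspace containing $\eta$, and put $E:=\iota^{-1}H'$. Take $\xi\in H'$. Use \eqref{chaos} with $j=1$, rational $t$, and the distance from $H'$ as seminorm. By strong continuity of $S$, we get $y_i^\xi(s)\in E$ for almost every $s$. In particular, $\Gamma_i(s)E\subseteq E$ for almost every $s$.

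On the Banach space of bounded self-adjoint operators on $H'$, define $\Phi$ by
$$
\langle\Phi(Q)\xi,\xi\rangle:=\E\langle QX_1^\xi,X_1^\xi\rangle .
$$
This map preserves the cone of non-negative operators. It is compact, since (C) approximates it in norm by maps of finite rank. Its spectral radius is
$$
\rho=\lim_{n\to\infty}\ \sup_{\xi\in H',\,\|\xi\|\le1}\big(\E\|X_n^\xi\|^2\big)^{1/n}.
$$

\medskip\noindent{\bf Case 1: $\rho>0$.}
The Krein--Rutman theorem \cite[Theorem 19.2]{De} states that a compact operator preserving a total cone has an eigenvector in that cone for its spectral radius, provided the radius is positive. So $\Phi(Q)=\rho Q$ for some non-zero $Q\ge0$. On $H'$ define
$$
\|\xi\|_*^2:=\int_0^1\rho^{-t}\,\E\langle QX_t^\xi,X_t^\xi\rangle\,\dd t .
$$
The integrand is continuous and $1$-periodic in $t$. Hence $\|\cdot\|_*$ is not identically zero, and
\begin{equation}\label{eigen}
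\E\|X_t^\xi\|_*^2=\rho^t\|\xi\|_*^2,\qquad t\ge0 .
\end{equation}
Its null space is a proper invariant subspace of $H'$, so $\|\eta\|_*>0$.

Put $|v|_*:=\|\iota v\|_*$ for $v\in E$. By \eqref{eigen} and Jensen's inequality, $\|S(t)\iota v\|_*\le\rho^{t/2}|v|_*$. The quotient of $E$ by the null space of $|\cdot|_*$ is finite-dimensional. So there is $h>0$ with $\|S(t)\iota v\|_*\ge|v|_*/2$ for all $t\le h$ and $v\in E$. Using \eqref{chaos} with $j=1$ and \eqref{eigen} at finitely many times, we obtain
$$
\sum_i\int_0^1|y_i^\xi(s)|_*^2\,\dd s\le C\|\xi\|_*^2,\qquad\xi\in H' .
$$
Taking $\xi=\iota v$ shows that $\Gamma_i(s)$ preserves the null space of $|\cdot|_*$ for almost every $s\le1$. These matrices are bounded, so $|\Gamma_i(s)v|_*\le C|v|_*$ for such $s$. Now \eqref{chaos} gives
$$
\E\|X_1^{[j]}\|_*^2\le\frac{C^j}{(j-1)!}\|\xi\|_*^2,\qquad j\ge1 .
$$

For $\|\xi\|_*>0$, regard $F:=X_1^\xi/\|\xi\|_*$ as taking values in the Hilbert space generated by $\|\cdot\|_*$. Then $\E\|F\|_*^2=\rho$ and $|F|_1\le C$, uniformly in $\xi$. On the $j$-th chaos, the $\rL_4$-norm is at most $3^{j/2}$ times the $\rL_2$-norm \cite[Chapter 5]{Ja}; the Hilbert-valued case follows from the scalar one by Minkowski's inequality. Thus $\E\|F\|_*^4\le C$. By the Paley--Zygmund inequality, $\P\{\|F\|_*^2>\rho/2\}$ is bounded away from zero. Proposition \ref{conc}, with a large constant $K$, yields $\E(\log\|F\|_*)^2\le C$.

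The increments of $\log\|X_n^\eta\|_*$ therefore have uniformly bounded conditional second moments. The strong law for martingales gives $\liminf_n\frac1n\log\|X_n^\eta\|_*\ge-\sqrt C$ almost surely. Since $\|\cdot\|_*$ is continuous, Lemma \ref{time} gives the second alternative of the theorem.

\medskip\noindent{\bf Case 2: $\rho=0$.}
For $\xi\in H'$, the function $\E\|X_t^\xi\|^2$ decays faster than any exponential, and so does $\|S(t)\xi\|$. Apply Proposition \ref{henry} to $S(1)\xi\in\rC$. It shows that $S(t)\xi$ and $y_i^\xi(t)$ vanish for $t\ge d+2$.

Regard the $\Gamma_i(s)$ as operators on $E$, and put $\Psi(Q):=\sum_i\int_0^\infty\Gamma_i(s)^{\top}Q\,\Gamma_i(s)\,\dd s$ for symmetric $Q$ on $E$. Take a unit vector $v\in E$ and $\xi=\iota v$. Integrating \eqref{chaos}, for the $\rM_2$-norm, over $t$ gives
$$
c\,\langle\Psi^j(I)v,v\rangle\le\int_0^\infty\E\|X_t^{[j]}\|^2\,\dd t\le\delta j\,\frac{C^{j+1}(\delta j)^j}{j!}+\int_{\delta j}^\infty\E\|X_t^\xi\|^2\,\dd t
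$$
for every $\delta>0$, where $c,C>0$ do not depend on $j$ or $\delta$. The last integral decays superexponentially in $j$. Since $\Psi$ is positive, $\|\Psi^j\|=\|\Psi^j(I)\|$, so the spectral radius of $\Psi$ is at most $C\ee\delta$. Hence $\Psi$ is nilpotent, and $\Psi^{d^2}=0$. This is trivially true if $E=\{0\}$.

Thus products of $d^2$ factors $\Gamma_i$ vanish on $E$ almost everywhere. By \eqref{chaos}, the chaos components of $X^\eta_t$ of order $j>d^2$ are zero. Those of order $j\le d^2$ vanish for $t\ge(j+1)(d+2)$, since one of $u_0,\dots,u_j$ is then at least $d+2$. Together with path continuity, this gives the first alternative.

\medskip
It remains to show that $\lambda_1(L)>-\infty$. The characteristic function $\det(zI-L_0(\ee^{z\cdot}I))$ is entire of exponential type and is asymptotic to $z^d$ as $z\to+\infty$. It is therefore not of the form $\ee^{az+b}$, and by Hadamard's factorisation theorem it has a zero. So the drift equation has a non-zero solution $\operatorname{Re}(\ee^{zt}v)$. If $\eta$ is its initial segment, then $\E X^\eta(t)=\operatorname{Re}(\ee^{zt}v)$ does not vanish eventually. The second alternative holds for this $\eta$, and Theorem \ref{main}(i) gives $\lambda_1(L)>-\infty$.
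\end{proof}

\end{document}
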